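\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\Ws}{\mathcal W^{1,2}}
\newcommand{\Wo}{\mathcal W^{1,2}_0}
\newcommand{\dd}{\mathbf d}
\newcommand{\HB}{\mathbf H^{\mathrm B}}
\newcommand{\HR}{\mathbf H^{\mathrm R}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\fin}{\quad$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Vanishing of square-integrable harmonic forms\\[2mm]
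on configuration spaces with Gibbs measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\mu$ be a probability measure on the configuration space $\Gamma_X$ over a Riemannian manifold $X$. Albeverio, Daletskii, Kondratiev and Lytvynov associated Bochner and deRham Laplacians with $\mu$, and gave a sufficient condition for the first to have trivial kernel. We replace their infinite mass condition by the requirement that almost all configurations be infinite, which for $X=\R^d$ is also necessary. Our main result concerns the deRham Laplacian. For a class of pair potentials including the Lennard--Jones potential, we prove that a translation invariant Ruelle measure has no nonzero square-integrable harmonic one-forms. This holds in every dimension, at every activity and at every temperature. The proof rests on an entropy estimate and uses neither mixing nor a spectral gap. In contrast, for $d\ge3$ and $2\le n\le d$ we construct a periodic Gibbs measure, with a smooth many-body interaction of finite range, whose $n$th reduced $L^2$-cohomology is nonzero.
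\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma_X$ be the space of locally finite subsets of a Riemannian manifold $X$ of infinite volume. Following \cite{AKR1,AKR2}, one may treat $\Gamma_X$ as an infinite-dimensional manifold on which a state $\mu$ of a continuous particle system plays the role of the volume. It is then natural to ask for the harmonic forms of $\mu$ and for its $L^2$-cohomology.

For the Poisson measure, Albeverio, Daletskii and Lytvynov \cite{ADL} expressed the reduced $L^2$-cohomology of $\Gamma_X$ through that of $X$; see also \cite{AD}. For $X=\R^d$ it vanishes in positive degrees. Their argument uses a tensor product decomposition of the Laplacian, and they posed the case of Gibbs measures as a problem. In \cite{ADKL}, Albeverio, Daletskii, Kondratiev and Lytvynov constructed Bochner and deRham Laplacians $\HB_{\mu,n}$ and $\HR_{\mu,n}$ for measures satisfying a generalized Mecke identity. They proved that $\Ker\HB_{\mu,n}=\{0\}$ if the conditional intensity of $\mu$ is continuous and positive and certain random measures $\sigma^{(k)}(\gamma,\cdot)$ have infinite mass \cite[Theorem~3.9]{ADKL}. They also related the two operators by a Weitzenb\"ock formula. That formula contains the Hessian of the energy, which has no sign, so it does not determine $\Ker\HR_{\mu,n}$. We know of no later computation of this kernel, for $n\ge1$, for an interacting Ruelle measure.

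We improve the vanishing theorem of \cite{ADKL} in two directions. For the Bochner Laplacian we find the sharp replacement of the mass condition. For the deRham Laplacian we prove vanishing in degree one with no restriction on the phase of the system.

A related question in the theory of hydrodynamic limits is Varadhan's decomposition of shift-invariant closed forms, whose proofs use finite-volume spectral gap estimates; see \cite{BS} and the references there. Such estimates are not available at arbitrary activity, and we use entropy instead. One harmonic form has $|\Lambda|$ translates in a cube $\Lambda$. Their primitives diffuse under the dynamics in $\Lambda$, and so produce entropy of order $|\Lambda|\log t$ by time $t$. But the configuration in $\Lambda$ carries only $O(|\Lambda|)$ of entropy. This argument is indebted to Holley's free energy method \cite{Ho}, to the entropy bounds for harmonic functions in \cite{BDKY}, and to the averaging over F\o lner sets in \cite{CG}.

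To pass from cubes to the complex of \cite{ADKL}, we need cylinder functions to be dense in the weak Sobolev space. For smooth potentials, closely related uniqueness theorems are due to Choi, Park and Yoo \cite{CPY} and to Kawamoto, Osada and Tanemura \cite{KOT}. We give a direct proof which admits singular potentials of infinite range. It follows the method of approximating drifts, cf.\ \cite{LS}.

The paper is organized as follows. In Section~2 we recall the framework and show that closed one-forms have primitives in every cube. In Section~3 we prove the result on the Bochner Laplacian (Theorem~\ref{bochner}), the entropy estimate, and a general theorem on one-forms for periodic measures (Theorem~\ref{main}). In Section~4 we apply these to Ruelle measures (Theorem~\ref{ruelle}) and construct the examples with nonzero higher cohomology (Proposition~\ref{counter}).

One would like to know whether $\Ker\HR_{\mu,n}=\{0\}$ for all $n\ge1$ and all Ruelle measures. Our examples show that the corresponding statement is false for periodic many-body interactions. For pair potentials, we leave open the degrees $n\ge2$, the states which are not periodic, and forces decaying no faster than $|x|^{-3d/2}$.

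\section{Forms and conditional measures}

\subsection{The Laplace operators}

Let $X$ be a complete, connected, oriented Riemannian manifold of dimension $d$, with infinite volume measure $m$. We use the notation of \cite{ADKL}. A configuration $\gamma$ is identified with $\sum_{x\in\gamma}\eps_x$, and we write $\gamma_\Lambda=\gamma\cap\Lambda$ and $\la\varphi,\gamma\ra=\sum_{x\in\gamma}\varphi(x)$.

Throughout, $\mu$ is a probability measure on $\Gamma_X$ with all local moments finite, which satisfies the condition $\Sigma_m'$ with an intensity $\rho$ that is positive $\mu\otimes m$-a.e. Thus, for measurable $F\ge0$ and $k\ge1$,
\begin{equation}\label{mecke}
\int\sum_{\substack{x_1,\dots,x_k\in\gamma\\ \text{distinct}}}F(\gamma,\mathbf x)\,\mu(d\gamma)
=\iint F(\eta+\eps_{x_1}+\dots+\eps_{x_k},\mathbf x)\,\rho^{(k)}(\eta,\mathbf x)\,m^{\otimes k}(d\mathbf x)\,\mu(d\eta),
\end{equation}
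where $\rho^{(k)}(\eta,\mathbf x)=\prod_i\rho(\eta+\eps_{x_1}+\dots+\eps_{x_{i-1}},x_i)$; see \cite[Lemma~2.1]{ADKL}. We put $\sigma(\eta,dx)=\rho(\eta,x)m(dx)$ and $B_\mu(\gamma,x)=\nabla\log\rho(\gamma-\eps_x,\cdot)(x)$. The Laplacians are constructed in \cite{ADKL} under the following assumption.
\begin{description}
\item[(B)] $\rho(\eta,\cdot)$ is weakly differentiable for a.e.\ $\eta$, and for each relatively compact $\Lambda$ the function $\sum_{x\in\gamma_\Lambda}|B_\mu(\gamma,x)|$ lies in $L^r(\mu)$ for some $r>2$.
\end{description}

An $n$-form assigns to $\gamma$ an element $W(\gamma)$ of $\wedge^n(\bigoplus_{x\in\gamma}T_xX)$. We write $|W|$ for its pointwise norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and scalar product in the space $L^2_\mu\Omega^n$ of square-integrable forms. Let $\mathcal E\Omega^0=\FC$ be the set of functions $g(\la\varphi_1,\gamma\ra,\dots,\la\varphi_j,\gamma\ra)$ with $g\in C_{\rm b}^\infty(\R^j)$ and $\varphi_i\in C_0^\infty(X)$. For $n\ge1$, let $\mathcal E\Omega^n$ consist of the local forms which are smooth in the positions of the points, also across the diagonals, and which are polynomially bounded in the local number of points together with all their derivatives.

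The operator $\HB_{\mu,n}$ is the generator of the closure of $\|\nabla W\|^2$, defined on a subspace $\mathcal D\Omega^n\subset\mathcal E\Omega^n$. We need only know that $\mathcal D\Omega^1$ contains the forms $W(\gamma,x)=F(\gamma-\eps_x)v(x)$, with $F\in\FC$ and $v$ a smooth compactly supported vector field.

The differential $\dd_n\colon\mathcal E\Omega^n\to\mathcal E\Omega^{n+1}$ is the exterior derivative in the positions of the points, up to a normalizing constant. Let $Z^n$ be the kernel of its closure and $B^n$ the closure of $\dd_{n-1}\mathcal E\Omega^{n-1}$. Then \cite[Proposition~3.13]{ADKL}
\[
\mathcal H^n_\mu:=Z^n/B^n\simeq Z^n\ominus B^n=\Ker\HR_{\mu,n}.
\]

\subsection{Conditioning on the exterior of a cube}

Now let $X=\R^d$. By a cube we mean an open cube $\Lambda$ with sides parallel to the axes and vertices in $\Z^d$, and we put $Q=(0,1)^d$. Let $\mathcal G_\Lambda$ be the $\sigma$-algebra generated by $\gamma_{\Lambda^c}$ and $N=|\gamma_\Lambda|$. By \eqref{mecke}, given $\mathcal G_\Lambda$ the points in $\Lambda$ have a symmetric density $p$ on $\Lambda^N$, proportional to $\rho^{(N)}(\gamma_{\Lambda^c},\cdot)$. We call $(\Lambda^N,p)$ a fiber, and write $\widetilde\Lambda^N$ for $\Lambda^N$ with the diagonals removed. Note that $\nabla_{x_i}\log p=B_\mu(\gamma,x_i)$. We consider two conditions.
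\begin{description}
\item[(A1)] $\mu$ is invariant under translations by $\Z^d$.
\item[(A2)] For every cube $\Lambda$, the density $p$ is positive and $C^1$ on $\widetilde\Lambda^N$ for almost every fiber, and $\int\sum_{x\in\gamma_\Lambda}|B_\mu(\gamma,x)|^2\,d\mu<\infty$.
\end{description}
Under (A2), $L^2(\mu)$-convergence implies, along a subsequence, convergence in $L^2_{\rm loc}(\widetilde\Lambda^N)$ on almost every fiber. In particular $\dd_n$ is closable, so that $\mathcal H^n_\mu$ and $\HR_{\mu,n}$ are defined even without (B).

We will also use that
\begin{equation}\label{remove}
\text{a symmetric function in }W^{1,r}(\widetilde\Lambda^N)\text{ belongs to }W^{1,r}(\Lambda^N),\qquad r=1,2.
\end{equation}
Indeed, for $d\ge2$ the diagonals have codimension at least two, and for $d=1$ the traces on the two sides of a diagonal agree by symmetry.

Assume (A2). For a one-form $W$, let $W_\Lambda$ be obtained by setting its components at points outside $\Lambda$ to zero. Let $D_\Lambda$ be the set of $F\in L^2(\mu)$ which lie in $W^{1,2}_{\rm loc}(\widetilde\Lambda^N)$ on almost every fiber, and whose gradient $\nabla_\Lambda F$ along the fibers lies in $L^2_\mu\Omega^1$. Then $\|\nabla_\Lambda F\|^2$ is a closed Dirichlet form on $D_\Lambda$. Its semigroup $P_t^\Lambda$ is symmetric and Markovian, and fixes the $\mathcal G_\Lambda$-measurable functions.

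If $\Lambda'\subset\Lambda$, Fubini's theorem gives $D_\Lambda\subset D_{\Lambda'}$ and $\nabla_{\Lambda'}F=(\nabla_\Lambda F)_{\Lambda'}$. The weak Sobolev space is
\[
\Ws=\Big\{F\in\bigcap_\Lambda D_\Lambda:\ \sup_\Lambda\|\nabla_\Lambda F\|<\infty\Big\}.
\]
Its elements have a gradient $\nabla F\in L^2_\mu\Omega^1$. We denote by $\Wo$ the closure of $\FC$ in $\Ws$, so that $B^1=\overline{\nabla\Wo}$. We call $W\in L^2_\mu\Omega^1$ {\it locally exact} if $W_\Lambda\in\overline{\nabla_\Lambda D_\Lambda}$ for every cube $\Lambda$.

\begin{lemma}\label{exact}
Under {\rm(A1)} and {\rm(A2)}, every $W\in Z^1$ is locally exact.
\end{lemma}

\pf On almost every fiber, $W$ restricts to a symmetric, weakly closed one-form in $L^2_{\rm loc}(\widetilde\Lambda^N)$. Suppose that these restrictions have primitives. We may take the primitives symmetric, and normalize them to have mean zero on a fixed ball in $\widetilde\Lambda^N$. They then define a measurable function $F$ on $\Gamma_X$. Its truncations $(-j)\vee F\wedge j$ lie in $D_\Lambda$, and their gradients converge to $W_\Lambda$.

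Primitives exist for $d=1$, since the components of $\widetilde\Lambda^N$ are convex, and for $d\ge3$, since $\widetilde\Lambda^N$ is simply connected.

Let $d=2$ and $N\ge2$. The forms $d\arg(x_i-x_j)$, $i<j$, give a basis of $H^1(\widetilde\Lambda^N;\R)$ \cite{Ar}. By symmetry, the class of $W$ is that of $c_\Lambda\sum_{i<j}d\arg(x_i-x_j)$, for some number $c_\Lambda$ depending on the fiber. Restricting to smaller fibers shows that $c_\Lambda=c_{\Lambda'}$ a.e.\ on $\{|\gamma_\Lambda|\ge2\}$ if $\Lambda\subset\Lambda'$. Hence any two of the $c_\Lambda$ agree a.e.\ where both are defined.

By smearing a loop, choose a smooth divergence-free field $Y_N$, compactly supported in $\widetilde\Lambda^N$, whose integral against $\sum_{i<j}d\arg(x_i-x_j)$ is $1$. Then $c_\Lambda=\int W\cdot Y_N\,d\mathbf x$, and so
\[
c_\Lambda^2e_\Lambda\le\E\big[|W_\Lambda|^2\mid\mathcal G_\Lambda\big],\qquad
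e_\Lambda:=\Big(\int|Y_N|^2p^{-1}\,d\mathbf x\Big)^{-1}>0.
\]
Put $c_\Lambda=e_\Lambda=0$ if $N<2$. Take disjoint translates $\Lambda+ja$, $j\ge0$, with $a\in\Z^2$, and use the translated fields. Summing the inequality over $j$ shows that $c_\Lambda^2\sum_je_{\Lambda+ja}<\infty$ a.e. By (A1) and Poincar\'e recurrence, the series diverges a.e.\ on $\{e_\Lambda>0\}$. Thus $c_\Lambda=0$.\fin

\section{Kernels of the Laplace operators}

\subsection{The Bochner Laplacian}

In this subsection $X$ is a general manifold.

\begin{theorem}\label{bochner}
Assume {\rm(B)}. Suppose that for $\mu$-a.e.\ $\eta$ there is a connected open set $U_\eta\subset X$ of full measure on which $\rho(\eta,\cdot)$ is locally bounded away from zero. If $\mu$-a.e.\ configuration is infinite, then $\Ker\HB_{\mu,n}=\{0\}$ for all $n\ge1$. Conversely, if $X=\R^d$ and $\Ker\HB_{\mu,1}=\{0\}$, then $\mu$-a.e.\ configuration is infinite.
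\end{theorem}

\pf Let $W\in\Ker\HB_{\mu,n}$. For finite $S\subset\gamma$, let $c(\gamma,S)$ be the norm of the component of $W(\gamma)$ which involves exactly the spaces $T_xX$, $x\in S$. Then $|W(\gamma)|^2=\sum_{1\le|S|\le n}c(\gamma,S)^2$.

Choose $W_j\in\mathcal D\Omega^n$ with $W_j\to W$ and $\nabla W_j\to0$ in $L^2$. By \eqref{mecke}, along a subsequence and for a.e.\ $\eta$, the smooth sections $x\mapsto W_j(\eta+\eps_x)$ converge to $W(\eta+\eps_x)$ in $L^1_{\rm loc}(U_\eta)$, and their covariant derivatives tend to zero there. The connection is metric and preserves the components. Therefore, by Kato's inequality, the functions
\[
x\mapsto c(\eta+\eps_x,S),\qquad x\mapsto c(\eta+\eps_x,S\cup\{x\}),\qquad S\subset\eta,
\]
are constant a.e.\ on $X$.

Since $\rho>0$, a property which holds for $\mu$-a.e.\ $\eta$ also holds for $\eta+\eps_y$, for $\mu\otimes m$-a.e.\ $(\eta,y)$. Hence
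\[
(x,y)\mapsto c(\eta+\eps_x+\eps_y,S\cup\{x\})
\]
is a.e.\ constant in each variable. It is therefore a.e.\ constant, and in particular symmetric. By \eqref{mecke}, for a.e.\ $\gamma$ we have $c(\gamma,S\cup\{x\})=c(\gamma,S\cup\{y\})$ for all finite $S\subset\gamma$ and $x,y\in\gamma\setminus S$. So $c(\gamma,S)$ depends on $S$ only through $|S|$. If $\gamma$ is infinite, square summability forces $W(\gamma)=0$.

For the converse, suppose that $\mu(|\gamma|=N)>0$. By \eqref{mecke},
\begin{equation}\label{finite}
(N+1)\,\mu(|\gamma|=N+1)=\int_{\{|\eta|=N\}}\sigma(\eta,X)\,\mu(d\eta),
\end{equation}
which is positive. Take $\psi\in C_0^\infty((N-1,N+1))$ with $\psi(N)=1$. Put $\chi_R=\chi(\cdot/R)^2$, where $\chi\in C_0^\infty(\R^d;[0,1])$ equals $1$ near $0$. For a unit vector $e$, let
\[
W_R(\gamma,x)=\psi(\la\chi_R,\gamma-\eps_x\ra)\chi_R(x)e.
\]
This form vanishes unless $\la\chi_R,\gamma\ra\le N+2$, and $|\nabla\chi_R|^2\le C\chi_R/R^2$. Hence $|W_R|\le C$ and $|\nabla W_R|\le C/R$. As $R\to\infty$, $W_R$ converges pointwise and in $L^2$ to the nonzero form $\mathbf 1_{\{|\gamma|=N+1\}}e$, which therefore lies in $\Ker\HB_{\mu,1}$.\fin

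\begin{remark}\label{mass}\rm
By \eqref{finite}, almost all configurations are infinite if and only if $\sigma(\eta,X)=\infty$ for a.e.\ {\it finite} $\eta$. Each of the continuity assumptions in \cite[Theorem~3.9]{ADKL} provides a set $U_\eta$, so Theorem~\ref{bochner} contains that theorem. It also removes the sign condition on the potential from the vanishing result in \cite[Proposition~4.5]{ADKL}, and the condition on volumes of balls from that in \cite[Proposition~4.10]{ADKL}. In both settings, $\sigma(\eta,X)=\infty$ for finite $\eta$ follows from the integrability or the finite range of the potential.
\end{remark}

\subsection{An entropy estimate}

For the rest of this section, $X=\R^d$ and (A1), (A2) hold. Let $h$ be the Shannon entropy of $|\gamma_Q|$, which is finite because $|\gamma_Q|$ has finite mean. Put
\[
C_\mu=h+\int\sum_{x\in\gamma_Q}|B_\mu(\gamma,x)|^2\,d\mu .
\]

\begin{proposition}\label{entropy}
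Let $\Lambda$ be a cube, let $F_1,\dots,F_k\in D_\Lambda$, and put $E=\sum_a\|\nabla_\Lambda F_a\|^2$. Let $V_1,\dots,V_k$ be pointwise orthogonal one-forms with $|V_a|\le1$. Then
\begin{equation}\label{log}
\int_0^\infty\Big(\sum_{a=1}^k(\nabla_\Lambda P_t^\Lambda F_a,V_a)\Big)^2\frac{dt}{k+2tE}\le E+C_\mu\,m(\Lambda).
\end{equation}
\end{proposition}

\pf We write $P_t$ and $\nabla$ for $P_t^\Lambda$ and $\nabla_\Lambda$. By truncation and Fatou's lemma, we may assume that $F=(F_1,\dots,F_k)$ is bounded. Let $g$ be the standard Gaussian density on $\R^k$, and set
\[
q_0(\gamma,u)=g(u-F(\gamma)),\qquad q_t(\cdot,u)=P_tq_0(\cdot,u),\qquad
I(t)=\iint\frac{|\nabla q_t|^2}{q_t}\,du\,d\mu .
\]
For fixed $u$, the function $q_t$ lies between two positive constants. As a $D_\Lambda$-valued function of $u$, it is continuous and has Gaussian decay. So the integrals in $u$ below commute with $P_t$ and $\nabla$.

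\smallskip
{\it Step 1: a lower bound for $I(t)$.} We have $\int q_t\,du=1$ and $\int u\,q_t\,du=P_tF$. Hence, pointwise,
\[
\nabla P_tF_a=\int(u_a-F_a)\nabla q_t\,du.
\]
Moreover, $|\sum_a(u_a-F_a)V_a|\le|u-F|$ and
\[
\iint|u-F|^2q_t\,du\,d\mu=k+2\sum_a(F_a,F_a-P_tF_a)\le k+2tE .
\]
By the Schwarz inequality, the integrand in \eqref{log} is at most $I(t)$.

\smallskip
{\it Step 2: entropy dissipation.} For fixed $u$,
\[
\frac d{dt}\int q_t\log q_t\,d\mu=-\int\frac{|\nabla q_t|^2}{q_t}\,d\mu .
\]
The function $\bar q=\E[q_t\mid\mathcal G_\Lambda]$ does not depend on $t$, and $\int q_t\log q_t\,d\mu\ge\int\bar q\log\bar q\,d\mu$ by Jensen's inequality. Therefore
\[
\int_0^\infty I(t)\,dt\le J:=\iint q_0\log(q_0/\bar q)\,du\,d\mu .
\]

\smallskip
{\it Step 3: an upper bound for $J$.} Let $\mathbf n$ be the vector of the numbers of points in the unit cubes of $\Lambda$. Let $\mathcal G'$ be generated by $\mathcal G_\Lambda$ and $\mathbf n$, and put $q'=\E[q_0\mid\mathcal G']$. Then $J=J_1+J_2$, where
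\[
J_1=\iint q'\log(q'/\bar q)\,du\,d\mu,\qquad J_2=\iint q_0\log(q_0/q')\,du\,d\mu .
\]
Let $w$ be the conditional probability, given $\mathcal G_\Lambda$, of the observed value of $\mathbf n$. Then $\bar q\ge wq'$. Since $\int q'\,du=1$, we obtain $J_1\le-\int\log w\,d\mu$. This is the conditional entropy of $\mathbf n$, so $J_1\le h\,m(\Lambda)$ by subadditivity and (A1).

Given $\mathcal G'$, label the points one unit cube at a time. They then have a density $p'$, proportional to $p$, on a unit cube $D\subset\R^{Nd}$. For $f\ge0$ with $\sqrt f\in W^{1,2}(D)$, we have the logarithmic Sobolev inequality
\[
\operatorname{Ent}(f):=\int_Df\log f-\Big(\int_Df\Big)\log\int_Df\le\int_D\frac{|\nabla f|^2}f .
\]
It follows from the Gaussian inequality \cite{Gr}, since Lebesgue measure on $D$ is a $1$-Lipschitz image of the standard Gaussian measure. By (A2) and \eqref{remove}, it applies to $f=p'$ and to $f=q_0p'$. Now
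\[
\int_Dq_0\log(q_0/q')\,p'=\operatorname{Ent}(q_0p')-\int_Dq_0\,p'\log p' .
\]
Integrate in $u$. The last term contributes $-\int_Dp'\log p'\le0$. Since $\int\nabla q_0\,du=0$, the first term contributes at most
\[
\int\!\!\int_D\frac{|\nabla(q_0p')|^2}{q_0p'}\,d\mathbf x\,du
=\int_D\Big(\sum_a|\nabla F_a|^2+|\nabla\log p'|^2\Big)p'\,d\mathbf x .
\]
Taking expectations gives $J_2\le E+(C_\mu-h)\,m(\Lambda)$.\fin

\subsection{The deRham Laplacian on one-forms}

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. Then the space of locally exact one-forms equals $\overline{\nabla\Ws}$. In particular, if $\Ws=\Wo$, then $\Ker\HR_{\mu,1}=\{0\}$ and $\mathcal H^1_\mu=\{0\}$.
\end{theorem}

\pf The locally exact forms constitute a closed, $\Z^d$-invariant subspace containing $\nabla\Ws$. For the first assertion, it suffices to show that a locally exact form $W$ orthogonal to $\nabla\Ws$ is zero. The second assertion then follows from Lemma~\ref{exact}.

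By the spectral theorem, for $F\in D_\Lambda$,
\begin{equation}\label{spec}
\|\nabla_\Lambda P^\Lambda_tF\|\le\|\nabla_\Lambda F\|,\qquad
\|F-P^\Lambda_tF\|^2\le t\|\nabla_\Lambda F\|^2 .
\end{equation}
So $\nabla_\Lambda F\mapsto\nabla_\Lambda P_t^\Lambda F$ extends to a contraction $S_t^\Lambda$ of $\overline{\nabla_\Lambda D_\Lambda}$. We abbreviate $S_t^\Lambda W_\Lambda$ to $S_t^\Lambda W$.

\begin{lemma}\label{weak}
Fix $t>0$, and let $(\Lambda_j)$ be a sequence of cubes which eventually contains every bounded set. Then $S_t^{\Lambda_j}W\to W$ weakly.
\end{lemma}

\pf Approximate $W_{\Lambda_j}$ by gradients $\nabla_{\Lambda_j}F$. By \eqref{spec}, the functions $F-P^{\Lambda_j}_tF$ converge in $D_{\Lambda_j}$ to some $G_j$, with
\[
\|G_j\|^2\le t\|W\|^2,\qquad\nabla_{\Lambda_j}G_j=W_{\Lambda_j}-S_t^{\Lambda_j}W .
\]
Let $(G,U)$ be a weak limit point of the bounded sequence $(G_j,\nabla_{\Lambda_j}G_j)$. For each fixed cube $\Lambda$, the graph of $\nabla_\Lambda$ is weakly closed, so $\nabla_\Lambda G=U_\Lambda$. Hence $G\in\Ws$ and $U=\nabla G$ is orthogonal to $W$. On the other hand, $W-U$ is a weak limit point of $S_t^{\Lambda_j}W$, so $\|W-U\|\le\|W\|$. Thus $U=0$.\fin

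Suppose that $W\ne0$. After scaling and translating, we may assume that $\|W\|=1$ and $W_Q\ne0$. Put $V=W_Q/|W_Q|$, with $V=0$ where $W_Q=0$. Then $\delta:=(W,V)>0$.

Let $\Lambda=(0,L)^d$ and $k=L^d$. For $a\in\{0,\dots,L-1\}^d$, let $W_a$ and $V_a$ be the translates of $W$ and $V$ by $a$. The $V_a$ are supported in different unit cubes, so they are pointwise orthogonal. By (A1),
\[
\delta_L(t):=\frac1k\sum_a(S_t^\Lambda W_a,V_a)=\frac1k\sum_a(S_t^{\Lambda-a}W,V).
\]
The terms are bounded by $1$. For all but $o(k)$ values of $a$, the cube $\Lambda-a$ contains any prescribed ball. So Lemma~\ref{weak} gives $\delta_L(t)\to\delta$ for every $t>0$.

Apply Proposition~\ref{entropy} to functions whose gradients approximate the forms $(W_a)_\Lambda$, and pass to the limit. Since $\sum_a\|(W_a)_\Lambda\|^2\le k=m(\Lambda)$, we get
\[
\int_0^\infty\frac{\delta_L(t)^2}{1+2t}\,dt\le1+C_\mu .
\]
By Fatou's lemma, $\int_0^\infty\delta^2(1+2t)^{-1}dt<\infty$, which is impossible.\fin

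\section{Examples}

In this section $X=\R^d$, and $B(R)$ is the open ball of radius $R$ about the origin. We fix a smooth function $\theta\colon\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Ruelle measures}

Let $\phi\in C^2(\R^d\setminus\{0\})$ be an even pair potential which is superstable and lower regular in the sense of \cite{Ru}. We impose two further conditions.
\begin{description}
\item[(P1)] There are $\alpha>d$ and $\kappa>3d/2$ such that, for $|x|\ge1$,
\[
|\phi(x)|\le C|x|^{-\alpha},\qquad|\nabla\phi(x)|+|\phi''(x)|\le C|x|^{-\kappa}.
\]
\item[(P2)] Either $\phi\in C^2(\R^d)$, or there are $c,s,s'>0$ such that, near the origin, $\phi(x)\ge c|x|^{-s}$ and $|\nabla\phi(x)|+|\phi''(x)|\le C|x|^{-s'}$.
\end{description}
These conditions are unchanged when $\phi$ is multiplied by an inverse temperature. They hold for all three examples in \cite[Section~4.2]{ADKL}. In particular they hold for the Lennard--Jones potential $c(|x|^{-12}-|x|^{-6})$ on $\R^3$, with $\kappa=7$.

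A Ruelle measure is a tempered grand canonical Gibbs measure for $\phi$, at some activity $z>0$. Translation invariant ones exist for every $z$ \cite{Ru}. We use the following facts, all of which are recorded in \cite[Section~4.2]{ADKL}. Condition (B) holds, and
\[
\rho(\eta,x)=z\exp\Big(-\sum_{y\in\eta}\phi(x-y)\Big),\qquad
B_\mu(\gamma,x)=-\sum_{y\in\gamma\setminus\{x\}}\nabla\phi(x-y).
\]
Almost surely $|\gamma_{B(R)}|=O(R^d)$. The $j$th correlation function is bounded by $C_j\exp(-\sum_{i<l}\phi(x_i-x_l))$, and $\phi$ is bounded below.

It follows that the number of points in a unit cube has moments of all orders, uniformly in the position of the cube. It also follows that, for measurable $\psi\ge0$ and bounded $A$,
\begin{equation}\label{second}
\int\sum_{x\in\gamma_A}\Big(\sum_{y\in\gamma\setminus\{x\}}\psi(x-y)\Big)^2d\mu
\le C\,m(A)\,[\psi],\qquad
[\psi]:=\int\psi^2e^{-\phi}\,dx+\Big(\int\psi e^{-\phi}\,dx\Big)^2 .
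\end{equation}
By (P1), the series defining $\rho$ and its gradient converge locally uniformly off $\eta$. Together with \eqref{second} for $\psi=|\nabla\phi|$, this gives (A2).

\begin{theorem}\label{ruelle}
Let $\phi$ be as above, and let $\mu$ be a Ruelle measure with arbitrary activity $z>0$.
\begin{enumerate}
\item[\rm(a)] $\Ws=\Wo$.
\item[\rm(b)] If $\mu$ is $\Z^d$-invariant, then $\Ker\HR_{\mu,1}=\{0\}$ and $\mathcal H^1_\mu=\{0\}$.
\item[\rm(c)] If $d\ge2$ or $\phi\in C^2(\R^d)$, then $\Ker\HB_{\mu,n}=\{0\}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\pf Part (c) follows from Theorem~\ref{bochner} and Remark~\ref{mass}. Part (b) follows from (a) and Theorem~\ref{main}. We prove (a).

Both $\Ws$ and $\Wo$ are domains of Dirichlet forms, so their resolvents preserve boundedness. Let $G$ be the difference of the two $1$-resolvents applied to a bounded function. Then $G\in\Ws$ is bounded, and
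\begin{equation}\label{orth}
(G,v)+(\nabla G,\nabla v)=0,\qquad v\in\Wo .
\end{equation}
It suffices to show that $G=0$.

\smallskip
{\it Step 1: a regularized drift.} By (P1), we can fix $\epsilon\in(0,1/3)$ with $d+2(1-3\epsilon)(d-\kappa)<0$. For large $R$, put $K=R^\epsilon$ and $r=R^{1-3\epsilon}$. Below, constants do not depend on $R$ or on the number of points.

There is a smooth vector field $\Phi$, supported in $B(2r)$, such that
\begin{equation}\label{Phi}
|\Phi(x)|+|\nabla\Phi(x)|\le CK(1+|x|)^{-\kappa},\qquad
\big[\,|\Phi+\nabla\phi|\,\big]\le Cr^{2(d-\kappa)} .
\end{equation}
To obtain it, cut off $-\nabla\phi$ at $|x|\asymp r$. In the singular case, also cut it off at $|x|\asymp K^{-1/(s'+1)}$; by (P2), this error is smaller than any power of $R$. Then mollify on a sufficiently small scale.

Choose $\zeta\in C_0^\infty((-1,1)^d)$ whose translates $\zeta_a$, $a\in\Z^d$, satisfy $\sum_a\zeta_a^2=1$. Put $n_a=\la\zeta_a^2,\gamma\ra$ and $b=\sum_{a,c\in\Z^d}b^{ac}$, where
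\[
b^{ac}(\gamma,x)=\theta(n_a/K)\,\theta(n_c/K)\,\zeta_a^2(x)\sum_{y\in\gamma\setminus\{x\}}\zeta_c^2(y)\,\Phi(x-y).
\]
For $x\in B(2R)$, the value $b(\gamma,x)$ depends only on $\gamma_{B(4R)}$. Let $\omega(x)=\exp(-(1+|x|^2)^{1/2}/r)$.

\begin{lemma}\label{drift}
We have
\[
\delta_R^2:=\int\sum_{x\in\gamma_{B(2R)}}|b-B_\mu|^2(\gamma,x)\,d\mu\to0\qquad\text{as }R\to\infty .
\]
Moreover, $|b|\le CK^2$. For finite $\gamma$, the derivative of $b$ along a displacement $h=(h_x)_{x\in\gamma}$ satisfies
\[
\sum_{x\in\gamma}\omega(x)|\partial_hb(\gamma,x)|^2\le CK^4\sum_{x\in\gamma}\omega(x)|h_x|^2 .
\]
\end{lemma}

\pf Put $\tilde b(\gamma,x)=\sum_{y\in\gamma\setminus\{x\}}\Phi(x-y)$. By \eqref{second} and \eqref{Phi}, the contribution of $\tilde b-B_\mu$ to $\delta_R^2$ is $O(R^dr^{2(d-\kappa)})$, which tends to zero. Next, $b=\tilde b$ on $B(2R)$ unless $n_a>K$ for some $|a|\le4R$. This event has probability smaller than any power of $R$. Since
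\[
\sum_{x\in\gamma_{B(2R)}}|b-\tilde b|^2\le CK^2|\gamma_{B(4R)}|^3,
\]
the first assertion follows by the Schwarz inequality.

Let $M_a$ be the supremum of $|\Phi|+|\nabla\Phi|$ on $a+[-2,2]^d$, so that $\sum_aM_a\le CK$. The term $b^{ac}$ and its derivative vanish unless $n_a,n_c\le2K$. Hence $|b^{ac}|\le2KM_{a-c}\zeta_a^2(x)$, and $|b|\le CK^2$.

Let $H_a^2$ be the sum of $|h_x|^2$ over the points of $\gamma$ in the support of $\zeta_a$. If $n_a\le2K$, then $\sum_x\zeta_a^4(x)\le2K$, and the Schwarz inequality gives
\[
|\partial_hn_a|+\sum_x\big(\zeta_a^2+|\nabla\zeta_a^2|\big)(x)\,|h_x|\le C\sqrt K\,H_a .
\]
Applying these bounds to each term of the product rule, we find
\[
\Big(\sum_x|\partial_hb^{ac}(\gamma,x)|^2\Big)^{1/2}\le CKM_{a-c}(H_a+H_c).
\]
The supports of the $\zeta_a$ have bounded overlap, and $\omega(a)\asymp\omega(c)$ whenever $M_{a-c}\ne0$. Young's convolution inequality now gives the last assertion.\fin

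{\it Step 2: the regularized dynamics.} Put $\chi(x)=\theta(|x|/R)$. For a finite configuration, consider the system
\[
dX_i=\sqrt2\,\chi(X_i)\,d\beta_i+\big(\nabla\chi^2(X_i)+\chi^2(X_i)\,b(X,X_i)\big)\,dt,
\]
where the $\beta_i$ are independent Brownian motions. For each number of points, the coefficients are smooth with bounded derivatives. Points outside $B(2R)$ do not move.

Fix $f\in\FC$ and $T>0$. For large $R$, the function $v_t=\E f(X_t)$ of the initial configuration is smooth, depends only on $\gamma_{B(4R)}$, and is bounded by $\|f\|_\infty$. It solves
\begin{equation}\label{kolm}
\partial_tv_t=\sum_{x\in\gamma}\big(\operatorname{div}_x(\chi^2\nabla_xv_t)+\chi^2b\cdot\nabla_xv_t\big),\qquad v_0=f .
\end{equation}
Let $\xi(t)$ be the derivative of the flow in the direction $h$. The first two derivatives of $\omega$ are bounded by $C\omega$. So It\^o's formula, Lemma~\ref{drift} and Gronwall's inequality give
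\[
\E\sum_i\omega(X_i(t))|\xi_i(t)|^2\le e^{CK^2t}\sum_x\omega(x)|h_x|^2 .
\]
Put $N=|\gamma_{B(4R)}|$. The gradient of $f$ has norm at most $C\sqrt N$, and is supported in a fixed ball on which $\omega\ge1/C$. By duality,
\begin{equation}\label{grad}
\sum_{x\in\gamma}\omega(x)^{-1}|\nabla_xv_t|^2\le CNe^{CK^2t}.
\end{equation}
Since $K^2=R^{2\epsilon}$ and $\omega\le\exp(-R^{3\epsilon})$ outside $B(R)$, we conclude that
\begin{equation}\label{far}
\sup_{t\le T}\|(1-\chi^2)\nabla v_t\|\to0\qquad\text{as }R\to\infty .
\end{equation}

\smallskip
{\it Step 3: $v_t\in\Wo$.} This is a polynomial approximation, cf.\ \cite{OT}. Put $\Theta_M=\theta(\la\psi^2,\gamma\ra/M)$, where $\psi\in C_0^\infty(\R^d)$ equals $1$ on $B(5R)$. The gradient of $\Theta_M$ is bounded uniformly in $M\ge1$, so $\Theta_Mv_t\to v_t$ in $\Ws$ by \eqref{grad}. On the support of $\Theta_M$, M\"obius inversion gives
\[
v_t(\gamma)=\sum_{\eta\subset\gamma,\ |\eta|\le2M}g(\eta),\qquad
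g(\eta)=\sum_{\eta'\subset\eta}(-1)^{|\eta\setminus\eta'|}v_t(\eta').
\]
On $j$-point configurations, $g$ is a function in $C_0^\infty(B(5R)^j)$. Approximate it in $C^1$ by sums of tensor products of functions in $C_0^\infty(B(5R))$. The resulting sums over distinct points are polynomials in finitely many variables $\la\varphi,\gamma\ra$, and these variables are bounded on the support of $\Theta_M$. After multiplication by $\Theta_M$, the polynomials therefore belong to $\FC$, and they converge to $\Theta_Mv_t$ in $\Ws$.

\smallskip
{\it Step 4: duality.} Take a cube $\Lambda\supset B(4R)$. On almost every fiber, $Gp\in W^{1,1}(\Lambda^N)$ by (A2) and \eqref{remove}. Multiply \eqref{kolm} by $Gp$, integrate by parts, and integrate over the fibers, using \eqref{grad}. This gives
\begin{equation}\label{dual}
\frac d{dt}(G,v_t)=-(\chi\nabla G,\chi\nabla v_t)+\big(G\chi(b-B_\mu),\chi\nabla v_t\big).
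\end{equation}
The same computation with $v_t$ in place of $G$ yields
\[
\int_0^T\|\chi\nabla v_t\|^2\,dt\le\|f\|_\infty^2(1+T\delta_R^2).
\]
So the last term of \eqref{dual} tends to zero in $L^1(0,T)$. By \eqref{orth}, Step~3 and \eqref{far}, the first term on the right is $(G,v_t)+o(1)$, uniformly in $t\le T$. Consequently,
\[
(G,f)=e^{-T}(G,v_T)+o(1)\qquad\text{as }R\to\infty .
\]
Thus $|(G,f)|\le e^{-T}\|G\|_\infty\|f\|_\infty$ for every $T$. Since $\FC$ is dense in $L^2(\mu)$, we get $G=0$.\fin

\subsection{Periodic measures with nonzero higher cohomology}

In higher degrees, harmonic forms can exist even when the conditional densities have no zeros. In the following example, the points avoid a tube whose radius shrinks rapidly as the number of points in a nearby ball grows.

\begin{proposition}\label{counter}
Let $d\ge3$ and $2\le n\le d$. There is a measure $\mu$ satisfying {\rm(A1)} and {\rm(A2)}, with a smooth, strictly positive intensity $\rho$ of finite range, such that $\mathcal H^n_\mu\ne\{0\}$. If $n\ge3$, it also satisfies {\rm(B)}.
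\end{proposition}

\pf {\it Step 1: the measure.} Take disjoint closed balls $\Delta_0,\Delta_1\subset Q$. Choose a smooth $\psi\colon\R^d\to[0,1]$, supported in $\Delta_0$ and equal to $1$ on a smaller ball $\Delta_0'$, and put $t=\la\psi,\gamma\ra$. Inside $\Delta_1$, embed a tube $\Sigma\times\{z\in\R^n:|z|\le1\}$, where $\Sigma$ is a $(d-n)$-sphere, or a point if $n=d$. For $x=(s,z)$ in the tube, define
\[
\ell(t)=e^{t^2+2},\qquad u=\frac{\log(1/|z|)}{\ell(t)},\qquad
g(t,x)=\theta(u)+(1-\theta(u))e^{-2n\ell(t)} .
\]
Put $g=1$ outside the tube. Then $g$ is smooth and $0<g\le1$. Let $\mu$ make the unit cubes independent and identically distributed, with density in $Q$ proportional to
\[
f(\gamma)=\prod_{x\in\gamma_Q}g(t,x)^3
\]
with respect to the Poisson measure of intensity $1$. All local moments are finite, and \eqref{mecke} holds with $\rho(\eta,x)=f(\eta+\eps_x)/f(\eta)$ for $x\in Q$, and similarly in the other unit cubes.

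Let $q=\min(n,3)$ and $N=|\gamma_Q|$. Since $g\le1$ and $q\le3$,
\[
f\sum_{x\in\gamma_Q}|B_\mu(\gamma,x)|^q\le CN^C\sum_{y\in\gamma_{\Delta_1}}\big(|\nabla_yg|^q+|\partial_tg|^q\big)(t,y).
\]
Here $|\partial_tg|\le C(1+t)$, and
\[
\int|\nabla_yg|^q\,dy\le C\ell^{-q}\int_{e^{-2\ell}}^{e^{-\ell}}\tau^{n-1-q}\,d\tau\le C .
\]
So $N^j\sum_{x\in\gamma_Q}|B_\mu|^q$ is $\mu$-integrable for every $j$. This gives (A2), and also (B) when $n\ge3$.

\smallskip
{\it Step 2: a closed form.} Let $\beta$ be $\theta(4|z|)$ times the solid angle $(n-1)$-form in $z$, normalized to have integral $1$ over spheres. Put
\[
A(\gamma)=\sum_{x\in\gamma}\theta(u-1)\,\beta(x),\qquad W=\dd A,
\]
where the sum is over the points in the tube. These forms are smooth and local.

The terms $\theta(u-1)\,d\beta$ in $W$ are bounded. The remaining terms are supported where $2\le u\le3$. There $g^3=e^{-6n\ell}$, and the terms have norm at most $CN^Ce^{3n\ell}$. Hence $f|W|^2\le CN^C$, so $N^jW\in L^2_\mu\Omega^n$ for every $j$. The forms $\theta(t/M)W$ belong to $\mathcal E\Omega^n$ and converge to $W$. Their differentials have norm at most $C\sqrt N|W|/M$. Thus $W\in Z^n$.

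\smallskip
{\it Step 3: a cycle.} Put $L_k=\ell(k)/2$. Let $D_k$ be the $n$-current obtained by averaging the discs $\{s\}\times\{|z|\le e^{-l}\}$ over $s\in\Sigma$ and $l\in[L_k,2L_k]$, and let $c_k=\partial D_k$. Both currents have densities. Up to constant factors, these are bounded by $1$ on $\{|z|\le e^{-L_k}\}$ and by $(L_k|z|)^{-1}$ on $\{e^{-2L_k}\le|z|\le e^{-L_k}\}$, respectively, and they vanish elsewhere. Since $n\ge2$,
\begin{equation}\label{curr}
\|D_k\|_{L^2}\le Ce^{-L_k},\qquad\|c_k\|_{L^2}\le CL_k^{-1/2},\qquad\|c_k\|_{L^1}\le Ce^{-L_k}.
\end{equation}

Let $\varrho$ be the uniform probability density on $\Delta_0'$. Let $O$ be obtained from $\R^d$ by removing all lattice translates of $\Delta_0$ and $\Delta_1$, except $\Delta_0$ itself. A function can be extended from $O$ into each removed ball, with gradient controlled by its gradient on a surrounding shell. Since $d\ge3$, the Sobolev inequality therefore gives $|\int\varphi\varrho\,dy|\le C\|\nabla\varphi\|_{L^2(O)}$ for $\varphi\in C_0^\infty(\R^d)$. So there is a vector field $v\in L^2(O)$ with
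\begin{equation}\label{pull}
\int\varphi\varrho\,dy=\int_Ov\cdot\nabla\varphi\,dy,\qquad\varphi\in C_0^\infty(\R^d).
\end{equation}

Let $\nu$ be $\mu$ conditioned to have no points in $\Delta_0\cup\Delta_1$. Let $\nu_j$ be the law obtained by adding to it $j$ independent points of density $\varrho$. For $\alpha\in\mathcal E\Omega^{n-1}$ or $\alpha=A$, put
\[
a_{j,k}(\alpha)=\int c_k\big(\alpha(\eta+\eps_\bullet)\big)\,\nu_j(d\eta),
\]
where $c_k$ acts on the component of $\alpha$ along the added point.

By Stokes' formula, $a_{0,0}(\alpha)$ is the $\nu$-average of $D_0(\dd\alpha)$. Likewise, $a_{k+1,k+1}(\alpha)-a_{k+1,k}(\alpha)$ is the $\nu_{k+1}$-average of $(D_{k+1}-D_k)(\dd\alpha)$. Next, apply \eqref{pull} to
\[
\varphi(y)=c_k\big(\alpha(\eta+\eps_y+\eps_\bullet)\big)-c_k\big(\alpha(\eta+\eps_\bullet)\big),
\]
which has compact support by locality. Since $\partial c_k=0$, we find that $a_{k+1,k}(\alpha)-a_{k,k}(\alpha)$ is the $\nu_k$-average of the product current $v\times c_k$ applied to $\dd\alpha$. Here and below, the normalizing constant of $\dd$ is absorbed into the currents.

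Each of these three averages is a bounded functional on $L^2_\mu\Omega^n$. For the first, $t=0$ and $f$ is bounded below. For the other two, $u\le1$ at the point in the tube, so the factor $\rho^{(j)}$ in \eqref{mecke} corresponding to all the added points equals $1$. The points drawn from $\varrho$ are determined up to order by the configuration and the points carrying the current. So the Schwarz inequality, \eqref{mecke} and \eqref{curr} bound the norms of these two functionals by
\[
C^{k+1}\sqrt{(k+1)!}\;L_k^{-1/2}.
\]
This is summable in $k$. The sum of all the functionals is therefore a bounded functional $\mathcal Z$ on $L^2_\mu\Omega^n$, and
\[
\mathcal Z(\dd\alpha)=\lim_{k\to\infty}a_{k,k}(\alpha).
\]
For $\alpha\in\mathcal E\Omega^{n-1}$, polynomial boundedness and \eqref{curr} give $|a_{k,k}(\alpha)|\le C(1+k)^Ce^{-L_k}\to0$. Hence $\mathcal Z$ vanishes on $B^n$. On the other hand, $a_{k,k}(A)=c_k(\beta)=1$ for every $k$. So $\mathcal Z(W)=1$, and $W\notin B^n$.\fin

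\end{document}
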